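\documentclass[letterpaper,11pt]{article}

\title{A Pairing Proof of the Finiteness Theorem\\ for Markov Bases of Hierarchical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ho\c{s}ten and Sullivant that the
Markov bases of a hierarchical model stabilize when one dimension of the
table grows. The proof repeats a single operation: in a list of integers
with sum zero, pair the extreme terms with terms of the opposite sign. It
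uses no Graver bases, well-quasi-orders or rearrangement lemmas. The same
argument gives the independent set theorem of Hillar and Sullivant with an
explicit bound.
\end{abstract}

\section{Introduction}

Fix positive integers $d=(d_1,\ldots,d_n)$ and write $[k]=\{1,\ldots,k\}$.
A \emph{table} $\bft$ records a number $t_z\geq 0$ of individuals in each
cell $z\in[d_1]\times\cdots\times[d_n]$. Its \emph{size} $|\bft|$ is the
total number of individuals, and its $i$th \emph{slice} consists of the
entries with $z_1=i$. A \emph{hierarchical model} is specified by a
simplicial complex $\Delta$ with vertex set $[n]$. For each facet $F$ of
$\Delta$, the \emph{$F$-margin} of a table is obtained by summing over the
coordinates outside $F$. We write $\bft\sim\bft'$ when all these margins
of $\bft$ and $\bft'$ agree, and we call the equivalence classes
\emph{fibers}. All tables in a fiber have the same size.

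A \emph{move} is an integer array whose margins vanish. A finite set $\M$
of moves is a \emph{Markov basis} if, whenever $\bft\sim\bft'$, one can
pass from $\bft$ to $\bft'$ by adding elements of $\M$ one at a time
without creating a negative entry. (Nothing below changes if subtraction
is also allowed.) The union of the inclusion-minimal Markov bases is the
\emph{universal Markov basis} $\M_{\Delta,d}$.

Diaconis and Sturmfels \cite{DS} introduced Markov bases in order to sample
from fibers. Aoki and Takemura \cite{AT} found that, for
$d_1\times3\times3$ tables with fixed two-way margins, no new kinds of
moves are needed beyond $d_1=5$. Santos and Sturmfels \cite{SS} proved such
a stabilization for all logit models, and Ho\c{s}ten and Sullivant
\cite[Theorem 1.1]{HS} proved it for all hierarchical models. This paper
gives an elementary proof of their theorem, in the following form.

\begin{thm}\label{thm:main}
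Given $\Delta$ and $d_2,\ldots,d_n$, there is a computable constant
$m=m(\Delta;d_2,\ldots,d_n)$ such that, for every $d_1$, each element of
$\M_{\Delta,d}$ has $1$-norm at most $m$. In particular, once its zero
slices are deleted, it has format $r\times d_2\times\cdots\times d_n$ with
$r\leq m$.
\end{thm}

Several proofs are known. The original one applies the finiteness of
Graver bases twice, the second time to a matrix built from the first Graver
basis. Hillar and Sullivant \cite{HiS} and Le and R\"omer \cite{LR} use
Higman's lemma. Since minimal Markov bases lie in the Graver basis, the
theorem also follows from norm bounds in integer programming. Eisenbrand,
Hunkenschr\"oder and Klein \cite{EHK} derive one from the Steinitz lemma.
Knop, Pilipczuk and Wrochna \cite[Lemma 11]{KPW} derive one by adding the
rows of a matrix one at a time. At each step they decompose a vector in the
Graver basis of the previous rows and invoke a bound for the Graver basis
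of a single row. Onn, Thoma and Vladoiu \cite[Theorem 7.2]{OTV} apply bounds
of this kind to Markov complexity.

Our proof is closest to that of \cite{KPW}, and the plan of imposing one
equation at a time is the same. The simplification is that an equation can
be imposed by pairing alone, in the spirit of Elliott's reduction of linear
Diophantine equations \cite{E}. This removes the one-row bound, together
with the rearrangement and pigeonhole argument behind it. We also work
directly with the individuals of two tables, so we need neither Graver
bases nor their relation to Markov bases. The cost is a much larger
constant. We do not reprove the exact formula for the Graver complexity in
\cite[Theorem 3.5]{HS}, which is not needed for Theorem \ref{thm:main}.

Section 2 sets up notation and Section 3 contains the proof; these sections
rely on no outside result. In Section 4 we improve the constant, treat
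general matrices, and let several dimensions vary.

\section{From Models to Weights}

The number of entries in the margins grows with $d_1$. In this section we
describe all of them using a fixed number of functions.

\begin{defn}
A \emph{deck} is a finite set $X$ of \emph{cards}, divided into
\emph{piles}, together with a list of \emph{weights} $w:X\to\{-1,0,1\}$.
Each weight is declared either \emph{local} or \emph{global}. For
$T\subseteq X$ put $w(T)=\sum_{x\in T}w(x)$. The set $T$ is \emph{balanced}
if $w(T\cap P)=0$ for every local weight $w$ and every pile $P$, and
$w(T)=0$ for every global weight $w$.
\end{defn}

Two tables $\bft,\bft'$ give a deck with one card per individual. For each
cell $z$, take $t_z$ positive cards and $t'_z$ negative cards, label them
$z$, and put them in pile $P_{z_1}$. For each facet $F$ and each
$e\in\prod_{k\in F\setminus\{1\}}[d_k]$, let $w_{F,e}(x)$ be the sign of
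the card $x$ if its label agrees with $e$ on $F\setminus\{1\}$, and $0$
otherwise. This weight is local if $1\in F$ and global if $1\notin F$. The
number of weights is
\begin{equation}\label{eq:h}
h=\sum_{F\text{ facet}}\ \prod_{k\in F\setminus\{1\}}d_k,
\end{equation}
which does not depend on $d_1$.

\begin{ex}
If the facets are $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$, then there are $d_1$
piles, $d_2+d_3$ local weights and $d_2d_3$ global weights.
\end{ex}

For a set $T$ of cards, let $\bft_T$ and $\bft'_T$ be the tables that count
its positive and its negative cards. The entries of the $F$-margin of
$\bft_T-\bft'_T$ are the numbers $w_{F,e}(T\cap P_i)$ if $1\in F$, and the
numbers $w_{F,e}(T)$ if $1\notin F$. Hence
\begin{equation}\label{eq:bal}
T\text{ is balanced}\quad\Longleftrightarrow\quad\bft_T\sim\bft'_T.
\end{equation}

\section{Proof of the Finiteness Theorem}

Put $c_0=1$ and $c_{k+1}=c_k2^{c_k}$. We deduce Theorem \ref{thm:main} from
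the following statement, in which the number of piles plays no role.

\begin{thm}\label{thm:split}
A balanced deck with $h$ weights can be partitioned into balanced sets of
at most $c_h$ cards each.
\end{thm}

\noindent The only tool is a lemma about integers.

\begin{lemma}\label{lem:pair}
Let $c\geq0$ be an integer. A finite list of integers in $[-c,c]$ with sum
zero can be partitioned into groups of at most $2^c$ terms, each with sum
zero.
\end{lemma}

\begin{proof}
For $c=0$ take singletons. For $c\geq1$ we may assume, changing all signs
if necessary, that $c$ occurs $q$ times and $-c$ at most $q$ times. Since
the sum is zero, at least $q$ terms are negative. Pair the copies of $c$
with the $q$ most negative terms, which include every $-c$, and replace
each pair by its sum. The new list lies in $[-(c-1),c-1]$. Partition it by
induction and undo the pairing, which at most doubles each group.
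\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Order the weights $w_1,\ldots,w_h$ so that the local ones come first.
Starting from singletons, we merge blocks of cards in $h$ rounds. After
round $k$ every block will have at most $c_k$ cards, and during the local
rounds every block will stay inside one pile.

In round $k$, list the numbers $w_k(T)$ for the current blocks $T$. They
lie in $[-c_{k-1},c_{k-1}]$. If $w_k$ is local, they sum to zero within
each pile, and we apply Lemma \ref{lem:pair} to each pile separately. If
$w_k$ is global, we apply it to the whole list. Merge the blocks in each
resulting group. Every new block $T$ has $w_k(T)=0$ and contains at most
$c_{k-1}2^{c_{k-1}}=c_k$ cards.

A final block is a union of blocks from round $k$ for every $k$, so each
weight sums to zero on it. Its intersection with a pile is a union of
blocks from round $k$ whenever $w_k$ is local, so each local weight sums to
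zero there as well. Thus the final blocks are balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m=c_h$ with $h$ as in \eqref{eq:h}, let $\M$ be a minimal Markov
basis, and let $\bft\sim\bft'$. By \eqref{eq:bal} and Theorem
\ref{thm:split} we can write
$$\bft=\sum_T\bft_T,\qquad \bft'=\sum_T\bft'_T,\qquad\text{where }
\bft_T\sim\bft'_T\text{ and }|\bft_T|=|\bft'_T|\leq m/2.$$
The basis $\M$ provides a path from $\bft_T$ to $\bft'_T$. Each move on
this path is a difference of two tables of size at most $m/2$, so its
$1$-norm is at most $m$. Following these paths one after another, with the
other summands held fixed, leads from $\bft$ to $\bft'$ through nonnegative
tables. Hence the elements of $\M$ of $1$-norm at most $m$ already form a
Markov basis, and by minimality they are all of $\M$.
\end{proof}

\begin{rmk}
It follows that each element of $\M$ comes from a minimal Markov basis for
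tables with at most $m$ slices. Indeed, slice totals are constant on a
fiber, so the elements of $\M$ supported on a given set of slices form a
Markov basis for the tables supported there. Suppose that one of them,
$\bfv=\bfv^+-\bfv^-$, could be omitted from this smaller basis. The others
would then lead from $\bfv^-$ to $\bfv^+$ and could replace every use of
$\bfv$, contrary to the minimality of $\M$.
\end{rmk}

\section{Generalizations and Extensions}

The number $c_h$ grows like a tower of exponentials. A classical zero-sum
bound, going back to Lambert \cite{L}, reduces it to the doubly exponential
order found in \cite{KPW}. We include the standard argument.

\begin{lemma}\label{lem:lambert}
For $c\geq1$, Lemma \ref{lem:pair} holds with $2c$ in place of $2^c$. Hence
Theorem \ref{thm:split} holds with $2^{2^h-1}$ in place of $c_h$.
\end{lemma}

\begin{proof}
Order the terms by choosing a negative term when the running sum is
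positive and a nonnegative term otherwise. This is possible because the
total is zero, and it keeps the running sum in $\{-c+1,\ldots,c\}$. If
there are more than $2c$ terms, two of the first $2c+1$ running sums agree.
Remove the terms between them, at most $2c$ in number, and repeat. The
recursion for the block sizes becomes $c_{k+1}=2c_k^2$.
\end{proof}

\begin{rmk}
The generalized Lawrence liftings of \cite{HS} are handled in the same way.
Let $A$ and $B$ be integer matrices with entries in $[-a,a]$, and let
$\bfu=(u^1,\ldots,u^r)$ be an integer vector with $Au^i=0$ for all $i$ and
$\sum_iBu^i=0$. In pile $i$ put $|u^i_p|$ cards with label $p$ and the sign
of $u^i_p$. Each row of $A$ gives a local weight and each row of $B$ a
global one: multiply the sign of a card by the entry in column $p$. The
proof of Theorem \ref{thm:split}, with $c_{k+1}=c_k2^{ac_k}$, writes $\bfu$
without cancellation as a sum of solutions whose $1$-norms are bounded
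independently of $r$. So the Graver complexity of $(A,B)$ is finite.
\end{rmk}

Ho\c{s}ten and Sullivant conjectured that several dimensions may grow at
once, provided that no two of the corresponding vertices share a facet
\cite[Conjecture 4.6]{HS}. Hillar and Sullivant \cite{HiS} proved this
using Gr\"obner bases in infinitely many variables. We keep their idea of
passing through a decomposable model, and use Theorem \ref{thm:split} in
place of their Noetherianity argument. We do not know of an earlier
explicit bound.

\begin{thm}\label{thm:indep}
Let $j\geq1$, and suppose that no facet of $\Delta$ contains two of the
vertices $1,\ldots,j$. Put $Y=[d_{j+1}]\times\cdots\times[d_n]$ and
$$h=2(j-1)|Y|+\sum_{F\text{ facet}}\ \prod_{k\in F\setminus[j]}d_k.$$
For all $d_1,\ldots,d_j$, each element of $\M_{\Delta,d}$ has $1$-norm at
most $m=\max\{4,2^{2^h-1}\}$.
\end{thm}

\begin{proof}
Give an individual in the cell $(i_1,\ldots,i_j,y)$, where $y\in Y$, the
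$j$ labels $(1,i_1,y),\ldots,(j,i_j,y)$. Let $\phi(\bft)$ be the multiset
of all labels of the individuals of $\bft$. By the hypothesis on $\Delta$,
it determines the margins of $\bft$. For each $y$, list the tuples
$(i_1,\ldots,i_j)$ of the individuals with that value of $y$ as the rows of
an array. Then $\phi(\bft)$ records exactly the contents of each column of
each array, without their order. This has two consequences.
\begin{enumerate}
\item[(a)] A multiset of labels has the form $\phi(\bfs)$ if and only if,
for each $y$, the number of labels $(k,\ast,y)$ is the same for all $k$.
\item[(b)] If $\phi(\bfs)=\phi(\bft)$, then $\bfs$ is reached from $\bft$
by repeatedly swapping two entries of a column. Each swap replaces a
summand of size two by another table in its fiber.
\end{enumerate}

Given $\bft\sim\bft'$, form a deck with positive cards $\phi(\bft)$ and
negative cards $\phi(\bft')$, placing the cards labeled $(k,i,\ast)$ in
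pile $(k,i)$. There are two families of weights.
\begin{itemize}
\item For each sign, each $y\in Y$ and each $k=2,\ldots,j$, take the global
weight that equals $1$ on the cards $(k,\ast,y)$ of that sign, $-1$ on the
cards $(1,\ast,y)$ of that sign, and $0$ elsewhere.
\item For a facet $F$, let $k_F$ be its vertex in $[j]$, or $1$ if it has
none. For each $e\in\prod_{k\in F\setminus[j]}[d_k]$, take the weight that
equals the sign on the cards $(k_F,\ast,y)$ with $y$ agreeing with $e$, and
$0$ elsewhere. It is local if $F$ meets $[j]$ and global otherwise.
\end{itemize}
This makes $h$ weights. By (a), the first family sums to zero on a set of
cards exactly when its positive and negative cards have the form
$\phi(\bfs)$ and $\phi(\bfs')$. For such a set, the conditions imposed by
the second family say that $\bfs\sim\bfs'$. In particular the deck is
balanced.

Theorem \ref{thm:split} and Lemma \ref{lem:lambert} now give tables
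$\bfs_T\sim\bfs'_T$ of size at most $m/2$ with
$\phi(\bft)=\phi(\sum_T\bfs_T)$ and $\phi(\bft')=\phi(\sum_T\bfs'_T)$. Pass
from $\bft$ to $\sum_T\bfs_T$ by (b), then to $\sum_T\bfs'_T$ one summand
at a time, and then to $\bft'$ by (b) again. Every step replaces a summand
of size at most $m/2$ by a table in the same fiber. As in the proof of
Theorem \ref{thm:main}, any Markov basis performs these steps with moves of
$1$-norm at most $m$, so a minimal one contains no other moves.
\end{proof}

\end{document}
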